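\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Dissociation and regeneration of a heavy quark-antiquark pair from a single Euclidean correlator in the large $N_c$ limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the singlet-octet dynamics of a heavy quark-antiquark pair in a thermal medium in the large $N_c$ limit. The pair starts either as a singlet or as a thermalized octet, and Gauss's law is imposed exactly. We show that the probability of any sequence of color states is fixed by the Euclidean singlet correlator and the partition function of the pair. In the static limit, these are the Wilson loop and the Polyakov loop correlator. In particular, we obtain a closed formula for regeneration. It holds for any coupling, any size of the pair and finite quark mass in non-relativistic QCD, without a Markov approximation. The only input is that the Euclidean correlator has a continuous large $N_c$ limit and factorizes. We also give Euclidean representations of the transition probabilities that are exact at $N_c=3$, and we use planar counting to determine when several static pairs obey molecular chaos.
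\end{abstract}

\maketitle

\section{Introduction}

The yield of quarkonium in heavy-ion collisions has been regarded as a signal of deconfinement since the work of Matsui and Satz \cite{MS}. Three effects shape it. The medium screens the binding force, it breaks color singlets into octets \cite{Laine,BGVP}, and it lets unbound heavy quarks form new singlets \cite{regen}. The first two are encoded in the thermal Wilson loop, which is studied non-perturbatively on the lattice \cite{RHS,HotQCD} and in holography \cite{Craft}. The third, regeneration, has lacked a comparable description.

Regeneration is usually computed by treating the pair as an open quantum system (see \cite{reviews} for reviews). Existing derivations expand in the interaction between the pair and the medium. Those valid for any size $r$ of the pair use the Born-Markov approximation \cite{BE,ULE}. Those based on potential non-relativistic QCD (pNRQCD) allow a strongly coupled medium, but keep only the dipole interaction \cite{BESV,YM,BLMV}. In the dipole approximation, much is known. Dissociation and regeneration are given by chromoelectric correlators related by a Kubo-Martin-Schwinger (KMS) condition \cite{Binder}. These have Euclidean counterparts \cite{SY} that have been measured \cite{latE}, and memory effects have been computed at order $r^2$ \cite{NSY}. Outside this framework, the $T$-matrix approach gives regeneration rates with off-shell quarks, which are then used in a rate equation \cite{FWR}. A non-perturbative description of both bound and open pairs in terms of Wilson loops was recently put forward as a goal in \cite{Craft}.

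The work closest to ours is that of Escobedo \cite{Esc}, who wrote the color transition probabilities of a static pair as Wilson loops on the Schwinger-Keldysh contour. He found that at large $N_c$ a singlet survives with probability $|w(t)|^2$, where $w(t)$ is the real-time Wilson loop. If the medium around an octet is approximated by the unperturbed medium, his octet to singlet probability becomes
\begin{equation}
P_s(t|\rho_o)\approx\frac{1-|w(t)|^2}{N_c^2-1}\,.
\label{eq:old}
\end{equation}
He left open the treatment of the medium around the octet, the existence of a Euclidean formulation, the extension to finite mass and the case of several pairs.

In this article we address these four questions. In the static limit, our main result replaces eq.~(\ref{eq:old}) by
\begin{equation}
P_s(t|\rho_o)=\frac{1}{C-W(\beta)}\left[\int d\sigma(\omega)\,e^{-\beta\omega}\left|e^{-i\omega t}-w(t)\right|^2+o(1)\right].
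\label{eq:main}
\end{equation}
Here $\beta=1/T$, $W(\tau)=\int d\sigma(\omega)e^{-\omega\tau}$ is the Euclidean Wilson loop, $w(t)=W(it)$, and $C$ is the correlator of two traced Polyakov loops, which is of order $N_c^2$ in the plasma. The symbol $o(1)$ denotes terms that vanish when $N_c\to\infty$ at fixed times and fixed $g^2N_c$. More generally, we find the following:
\begin{itemize}
\item At any $N_c$, the transition probabilities are analytic continuations of Euclidean correlators of at most three Wilson loops.
\item At large $N_c$, the correlator that describes dissociation also determines regeneration and every multi-time color probability. This remains true at finite mass.
\item The $1/N_c^2$ suppression of octet to singlet transitions depends on the state. An octet that comes from the decay of a singlet can return with a probability of order one.
\item Thermalized static quarks regenerate independently. Quarks that start in singlets need not do so.
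\end{itemize}

The article is organized as follows. Section \ref{sec:prob} defines the states and probabilities, and section \ref{sec:eucl} gives their Euclidean representation. In section \ref{sec:largeN} we take the large $N_c$ limit, and in section \ref{sec:phys} we draw its consequences. Section \ref{sec:many} deals with several pairs. We compare with earlier results in section \ref{sec:comp} and conclude in section \ref{sec:concl}. The appendix proves that Euclidean factorization implies the real-time factorization that we need.

\section{Conditional probabilities and Gauss's law}
\label{sec:prob}

We use Hamiltonian $SU(N_c)$ gauge theory on a finite spatial lattice \cite{KS}, with a fixed number of light flavors. Let $\cH_0$ be the space of states without heavy particles and $\cH_1$ the space with one heavy quark and one heavy antiquark. Both contain only states that obey Gauss's law. The Hamiltonian $H$ is that of non-relativistic QCD (NRQCD) with terms bilinear in the heavy fields, so it does not mix the two spaces. In the static limit these terms are dropped, and we restrict $\cH_1$ to fixed positions of the two particles.

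Given orthonormal wave functions $\Psi_a$, $a=1,\dots,d$, we define
\begin{equation}
S_a^\dagger=\frac{1}{\sqrt{N_c}}\sum_{\mathbf x,\mathbf y}\Psi_a(\mathbf x,\mathbf y)\,\psi^\dagger(\mathbf x)\phi(\mathbf x,\mathbf y)\chi(\mathbf y)\,.
\end{equation}
The fields $\psi^\dagger$ and $\chi$ create the quark and the antiquark, and spin indices are implicit. The Wilson line $\phi\in SU(N_c)$ is built from spatial links and may be smeared. Its choice is part of the definition of a singlet. We regard $S_a^\dagger$ as a map from $\cH_0$ to $\cH_1$, and $S_a$ as its adjoint. Since $\phi$ is unitary, $S_aS_b^\dagger=\delta_{ab}$ on $\cH_0$. Therefore
\begin{equation}
\Pi_s=\sum_aS_a^\dagger S_a\,,\qquad \Pi_o=1-\Pi_s
\end{equation}
are orthogonal projectors on $\cH_1$. If the $\Psi_a$ are complete, they are the singlet and octet projectors of \cite{Esc}. In the static limit, $d=1$.

For an operator on $\cH_0\oplus\cH_1$, we write $X(t)=e^{iHt}Xe^{-iHt}$ and
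\begin{equation}
\langle X\rangle=\frac{1}{Z_0}\Tr\left(e^{-\beta H}X\right),\qquad Z_i=\Tr_{\cH_i}e^{-\beta H}\,,\qquad C=\frac{Z_1}{Z_0}\,.
\label{eq:weight}
\end{equation}
Note that we divide by $Z_0$ even when $X$ acts on $\cH_1$. This normalization will let us control probabilities that are themselves of order $1/N_c^2$.

For $0\le\re z\le\beta$, the singlet correlator is the $d\times d$ matrix
\begin{equation}
G_{ab}(z)=\frac{1}{Z_0}\Tr\left(e^{-(\beta-z)H}S_ae^{-zH}S_b^\dagger\right)=\int d\sigma_{ab}(\omega)\,e^{-z\omega}\,.
\label{eq:G}
\end{equation}
Inserting energy eigenstates $|n\rangle\in\cH_0$ and $|m\rangle\in\cH_1$, we get
\begin{equation}
\frac{d\sigma_{ab}}{d\omega}=\sum_{n,m}\frac{e^{-\beta E_n}}{Z_0}\langle n|S_a|m\rangle\langle m|S_b^\dagger|n\rangle\,\delta(\omega-E_m+E_n)\,,
\end{equation}
so $\sigma$ is positive and its total weight is the unit matrix. By the cyclicity of the trace,
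\begin{equation}
\langle S_a(t)S_b^\dagger(t')\rangle=G_{ab}(it-it')\,,\qquad
\langle S_b^\dagger(t')S_a(t)\rangle=G_{ab}(\beta+it-it')\,.
\label{eq:KMS}
\end{equation}

We now choose the initial states. For the singlet we follow \cite{Esc} and add a pair with density matrix $D$ to the thermal medium,
\begin{equation}
\rho_s=\frac{1}{Z_0}\sum_{ab}D_{ab}\,S_a^\dagger e^{-\beta H}S_b\,.
\end{equation}
The analogous octet state would be proportional to $\sum_AO^{A\dagger}\tilde\rho_lO^A$, where $O^{A\dagger}$ creates a static octet of color $A$ and $\tilde\rho_l$ is a state of the light fields. No $\tilde\rho_l$ makes this state obey Gauss's law exactly. Indeed, for $|\Omega\rangle$ in the range of $\tilde\rho_l$, each vector $O^{A\dagger}|\Omega\rangle$ would have to be gauge invariant by itself. But a gauge transformation gives it components with other values of $A$, which are orthogonal to it. The color of an octet must thus be entangled with the medium.

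A gauge invariant octet is obtained by letting the pair thermalize and conditioning on the outcome of a color measurement,
\begin{equation}
\rho_o=\frac{\Pi_oe^{-\beta H}\Pi_o}{Z_0C_o}\,,\qquad C_o=C-\tr G(\beta)\,.
\end{equation}
This state includes the response of the medium to the pair. The quantities that we want are the singlet density matrix and the color probabilities at time $t$,
\begin{equation}
D_{ab}(t|\rho)=\Tr\left(\rho\,S_b^\dagger(t)S_a(t)\right),\qquad P_s(t|\rho)=\tr D(t|\rho)=1-P_o(t|\rho)\,.
\end{equation}

\section{Connection with Euclidean Wilson loops}
\label{sec:eucl}

In this section $N_c$ is arbitrary, and we omit the indices $a,b$. For a bounded operator $M$ on $\cH_1$ and $z_0=\beta-z_1-z_2$, let
\begin{align}
F_s(z_1,z_2)&=\frac{1}{Z_0}\Tr\left(e^{-z_0H}S\,e^{-z_2H}Me^{-z_1H}S^\dagger\right),\\
F_o(z_1,z_2)&=\frac{1}{Z_0}\Tr\left(e^{-z_0H}\Pi_o\,e^{-z_2H}Me^{-z_1H}\Pi_o\right).
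\end{align}
The operator $e^{-zH}$ is analytic in trace norm for $\re z>0$. Hence both functions are analytic where the three $z_i$ have positive real parts, and they are determined there by their values at real arguments. They are also continuous up to the boundary of this region. The reason is that one of the $z_i$ always has real part at least $\beta/3$, so its exponential is continuous in trace norm, while the other two are bounded and strongly continuous. On the boundary,
\begin{equation}
\Tr\left(\rho_sM(t)\right)=F_s(it,-it)\,,\qquad \Tr\left(\rho_oM(t)\right)=\frac{F_o(it,-it)}{C_o}\,.
\label{eq:cont}
\end{equation}

At real arguments these functions are Euclidean path integrals, which we denote by $\langle\cdots\rangle_E$. For static quarks, a factor $Se^{-(v-u)H}S^\dagger$ inserts the rectangular Wilson loop $\cW(u,v)$ that extends from time $u$ to time $v$, with its trace divided by $N_c$. Thus $G(\tau)=W(\tau)=\langle\cW(0,\tau)\rangle_E$. Similarly, $C=\langle\tr L(\mathbf x)\tr L^\dagger(\mathbf y)\rangle_E$, with $L$ the Polyakov line \cite{McLS}. Taking $M=\Pi_s$, expanding $\Pi_o=1-S^\dagger S$ and setting $\tau=\tau_1+\tau_2$, we get
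\begin{align}
F_s(\tau_1,\tau_2)&=\langle\cW(0,\tau_1)\cW(\tau_1,\tau)\rangle_E\,,\label{eq:Fs}\\
F_o(\tau_1,\tau_2)&=W(\beta)-\sum_{i=1,2}\langle\cW(0,\tau_i)\cW(\tau_i,\beta)\rangle_E
+\langle\cW(0,\tau_1)\cW(\tau_1,\tau)\cW(\tau,\beta)\rangle_E\,.\label{eq:Fo}
\end{align}
Together with eq.~(\ref{eq:cont}), these give the four transition probabilities exactly. They are Euclidean representations of the kind asked for in \cite{Esc}.

The differential decay probability is covered as well. Let $S^\dagger$ create a pair of size $\mathbf r$ and $S$ annihilate one of size $\mathbf r'$. Let $M$ move the particles from $\pm\mathbf r/2$ to $\pm\mathbf r'/2$ along Wilson lines through the origin. Then $F_s(\tau_1,\tau_2)$ is a single Wilson loop, of width $\mathbf r$ during a time $\tau_1$ and of width $\mathbf r'$ during a time $\tau_2$. Its value at $(it,-it)$ is the quadrupole of \cite{Esc}. Subtracting eq.~(\ref{eq:Fs}), with the same two widths, gives the singlet to octet kernel for $\mathbf r\ne\mathbf r'$.

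At finite mass, $\cW$ becomes the $d\times d$ NRQCD meson correlator in a background gauge field. This is a sum of Wilson loops over the paths of the two particles, so it is still a single color trace.

\section{Use of factorization and the large $N_c$ limit}
\label{sec:largeN}

We take $N_c\to\infty$ with $g^2N_c$, $T$, the lattice and the $\Psi_a$ fixed. We use two properties of the Euclidean theory.
\begin{itemize}
\item[(A)] $G(\tau)$ has a limit, which is continuous for $0\le\tau\le\beta$.
\item[(B)] Two adjacent loops factorize. With $K_{ab}(z)=S_ae^{-zH}S_b^\dagger$, this means that
\begin{equation}
\epsilon^2\equiv\max_{a,b}\ \max_{0\le\tau\le\beta/2}\left[\frac{1}{Z_0}\Tr\left(e^{-(\beta-2\tau)H}K_{ba}(\tau)K_{ab}(\tau)\right)-|G_{ab}(\tau)|^2\right]\to0\,.
\label{eq:eps}
\end{equation}
\end{itemize}
In the static limit, the bracket is $\langle\cW(0,\tau)\cW(\tau,2\tau)\rangle_E-W(\tau)^2$. These are the standard properties of the 't~Hooft limit away from a phase transition, where $\epsilon^2=\mathcal O(1/N_c^2)$ \cite{largeN}. We take them as our hypotheses and assume nothing about real time.

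In the appendix we prove that (A) and (B) imply the following contraction rule. For any fixed real times, let
\begin{equation}
B=\prod_{k=1}^nS_{a_k}(t_k)S_{b_k}^\dagger(t_k')\,,\qquad \bar B=\prod_{k=1}^nG_{a_kb_k}(it_k-it_k')\,.
\end{equation}
Then
\begin{align}
\langle B\rangle&=\bar B+o(1)\,,\label{eq:rule1}\\
\langle S_b^\dagger(t')\,B\,S_a(t)\rangle&=G_{ab}(\beta+it-it')\,\bar B+o(1)\,.\label{eq:rule2}
\end{align}
If planar counting is also applied to loops in real time, as in \cite{Esc}, the remainders are connected correlators of order $1/N_c^2$.

For an initial singlet, $D_{ab}(t|\rho_s)=\sum_{ce}D_{ce}\langle S_eS_b^\dagger(t)S_a(t)S_c^\dagger\rangle$. Equation (\ref{eq:rule1}) gives
\begin{equation}
D(t|\rho_s)=G(it)\,D\,G(it)^\dagger+o(1)\,,
\label{eq:Ds}
\end{equation}
which extends the survival probability of \cite{Esc} to finite mass.

For an initial octet, $C_oD_{ab}(t|\rho_o)=\langle\Pi_oS_b^\dagger(t)S_a(t)\Pi_o\rangle$. Expanding the two projectors gives four terms, all of the form of eq.~(\ref{eq:rule2}). Hence
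\begin{equation}
D(t|\rho_o)=\frac{R(t)+o(1)}{C_o}\,,
\label{eq:Do}
\end{equation}
where
\begin{align}
R(t)&=G(\beta)-G(it)G(\beta-it)-G(\beta+it)G(-it)+G(it)G(\beta)G(-it)\nonumber\\
&=\int e^{-\beta\omega}\left[e^{-i\omega t}-G(it)\right]d\sigma(\omega)\left[e^{-i\omega t}-G(it)\right]^\dagger.
\label{eq:R}
\end{align}
This is our main result. The second form shows that $R(t)$ is positive and that $R(0)=0$. For $d=1$ it is eq.~(\ref{eq:main}). The factor $1/C_o$ is exact and also multiplies the error. For a static pair in the deconfined phase, $C_o\simeq N_c^2\ell^2$, where $\ell>0$ is the modulus of the normalized Polyakov loop. The suppression of regeneration is therefore due to the number of thermal octet states.

The same rule solves the problem with any number of measurements. Suppose that the colors $c_1,\dots,c_n\in\{s,o\}$ are found at times $0<t_1<\dots<t_n$. The probability of this history is $\Tr(A\rho A^\dagger)$, with $A=\Pi_{c_n}(t_n)\cdots\Pi_{c_1}(t_1)$.

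Consider the auxiliary Hilbert space of functions $f:\mathbb R\to\mathbb C^d$ with squared norm $\int f^\dagger d\sigma f$. Let $h$ be multiplication by $\omega$, and let $|a\rangle$ be the constant function equal to the $a$-th unit vector. Then $\langle a|e^{-zh}|b\rangle=G_{ab}(z)$. Define $\pi_s=\sum_a|a\rangle\langle a|$ and $\pi_o=1-\pi_s$, and let $\alpha$ be obtained from $A$ by the replacements $H\to h$ and $\Pi_c\to\pi_c$. We claim that
\begin{align}
\Tr(A\rho_sA^\dagger)&=\sum_{ab}D_{ab}\langle b|\alpha^\dagger\alpha|a\rangle+o(1)\,,\label{eq:hs}\\
C_o\Tr(A\rho_oA^\dagger)&=\Tr\left(\alpha\,\pi_oe^{-\beta h}\pi_o\,\alpha^\dagger\right)+o(1)\,.\label{eq:ho}
\end{align}
In the second equation at least one $c_k$ must be a singlet. The remaining history is fixed by conservation of probability. To prove the claim, write each octet projector as one minus the singlet projector on both sides. Every term on the left is then a correlator of the form (\ref{eq:rule1}) or (\ref{eq:rule2}). The corresponding term on the right is the product of matrix elements of $e^{-zh}$ that those equations prescribe.

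In summary, at large $N_c$ the color dynamics is that of $d$ levels coupled to a continuum, which is the Friedrichs-Fano model \cite{FF}, with the singlet spectral function as its input. This agrees with the familiar picture of large $N_c$ mesons as free fields \cite{Witten}. Solutions with a structure similar to eq.~(\ref{eq:R}) are known for a mode coupled linearly to a bath \cite{linear}. Here that structure is derived from the gauge theory, without assuming a linear coupling or a Gaussian medium.

\section{Consequences for heavy quarkonium}
\label{sec:phys}

The derivation did not use the completeness of the $\Psi_a$. We may take $d=1$ at finite mass, with $\Psi$ the wave function of one quarkonium state of given momentum. Then $\Pi_s$ projects on that state, and $\rho_o$ is the thermal ensemble in which it has been found empty. The function $G(\tau)$ is an NRQCD correlator of extended operators, of the type studied in \cite{Larsen}. The formulas of this section apply both to this case and to a static pair. In either case we write $W=G$ and
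\begin{equation}
w(t)=W(it)\,,\qquad w_\beta(t)=\frac{W(\beta+it)}{W(\beta)}\,,\qquad q=\frac{W(\beta)}{C_o}\,.
\end{equation}
The number $q$ is the equilibrium ratio of the two populations. To leading order,
\begin{equation}
P_s(t|\rho_s)=|w|^2\,,\qquad P_s(t|\rho_o)=q\left[1+|w|^2-2\re\left(w\,w_\beta^*\right)\right].
\label{eq:scalar}
\end{equation}

By (A) and the continuity theorem for Laplace transforms, $\sigma$ and $e^{-\beta\omega}\sigma$ have weak large $N_c$ limits. Continuity at $\tau=0$ and $\tau=\beta$ ensures that no weight escapes to infinity. In the rest of this section we use these limits, so $N_c\to\infty$ is taken before $t\to\infty$.

First, suppose that $\sigma$ has a density. Then $w$ and $w_\beta$ vanish at late times by the Riemann-Lebesgue lemma, and $P_s(t|\rho_o)/q\to1$. The singlet population reaches the Gibbs value of the interacting theory.

Second, equilibrium is not approached as in a rate equation. The equation $\dot P=-\Gamma(t)(P-q)$, with $\Gamma(t)$ fitted to the survival probability, gives $P=q(1-|w|^2)$. This never exceeds $q$, and it misses the term $2q\re[w^*(w-w_\beta)]$ of eq.~(\ref{eq:scalar}). To see the effect, suppose that one pole of the spectral function dominates at late times. Then $W(z)\simeq Ze^{-(E-i\Gamma/2)z}$ for $\operatorname{Im}z\to+\infty$ in the whole strip, and
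\begin{equation}
\frac{P_s(t|\rho_o)}{q}-1\simeq|Z|^2e^{-\Gamma t}\left[1-\frac{2e^{-\beta E}}{W(\beta)}\cos\frac{\Gamma}{2T}\right].
\label{eq:pole}
\end{equation}
For a narrow state, with $\Gamma\ll T$, $Z\simeq1$ and $W(\beta)\simeq e^{-\beta E}$, we recover the rate equation. For $\pi T\le\Gamma\le3\pi T$ the bracket is positive, whatever the values of $E$ and $W(\beta)$. Regeneration then overshoots, and equilibrium is reached from above.

The correction is already large for moderate widths. As an illustration, a Gaussian spectral function of variance $\Delta^2$ gives
\begin{equation}
\frac{P_s(t|\rho_o)}{q}=1+e^{-\Delta^2t^2}\left[1-2\cos\left(\beta\Delta^2t\right)\right].
\end{equation}
At early times this exceeds the rate equation by a factor $1+\Delta^2/T^2$.

Third, an octet remembers how it was produced. According to eq.~(\ref{eq:hs}), a singlet is found as an octet at $t_1$ and again as a singlet at $t_1+t_2$ with probability
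\begin{equation}
\left|w(t_1+t_2)-w(t_1)w(t_2)\right|^2+o(1)\,.
\label{eq:return}
\end{equation}
There is no factor $1/N_c^2$ here. The leading term vanishes for all $t_1,t_2>0$ only if $w(t)=e^{-iEt-\Gamma|t|/2}$. If $\Gamma>0$, this makes $\sigma$ a Lorentzian and $W(\beta)$ infinite, which contradicts (A). This is a thermal version of the classic argument against exactly exponential decay \cite{decay}. We conclude that, if the singlet decays at all, there are times at which the return probability is of order $N_c^0$. Under pole dominance, eq.~(\ref{eq:return}) becomes $|Z(1-Z)|^2e^{-\Gamma(t_1+t_2)}$ for large $t_1$ and $t_2$.

\section{Several static pairs and molecular chaos}
\label{sec:many}

We now place $n$ static quarks and $n$ static antiquarks at distinct points in the deconfined phase, with $n$ fixed. In this section only, we assume planar counting directly on the complex-time contour, as in \cite{Esc}. That is, normalized traces have finite expectation values, and their products factorize up to $\mathcal O(1/N_c^2)$. In the pure gauge theory we work in one center sector.

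Each quark-antiquark pair $e$ has an operator $S_e^\dagger$ and a singlet projector $\Pi_e$. Let $I$ be a set of disjoint pairs that are created as singlets at $t=0$. The other particles are thermalized, and a list $O$ of pairs among them have been measured, in some order, and found to be octets. The state is
\begin{equation}
\rho\propto S_I^\dagger\,Q_O\,e^{-\beta H}Q_O^\dagger\,S_I\,,\qquad S_I^\dagger=\prod_{e\in I}S_e^\dagger\,,\qquad Q_O=\prod_{e\in O}(1-\Pi_e)\,.
\end{equation}
We want the probability $P(F)$ that all pairs in another set $F$ of disjoint pairs are singlets at time $t$.

Draw a graph with the particles as vertices and the pairs in $I$ and $F$ as edges. Its components are paths and cycles, with a pair common to $I$ and $F$ counted as a cycle. Consider first empty $O$, and a component with $i$ edges in $I$ and $f$ edges in $F$. The normalization of the singlet operators gives $N_c^{-i-f}$, and each closed color loop gives $N_c$.
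\begin{itemize}
\item A cycle has $i=f$ and gives two loops, one on each real-time branch. It is of order $N_c^{2-2f}$.
\item A path gives one loop, because the branches are joined at both ends, either by the final color trace or by a thermal Wilson line. It contains $f+1-i$ thermalized particles, each of which contributes $N_c\ell$ to the normalization of $\rho$. It is of order $N_c^{-i-f+1-(f+1-i)}=N_c^{-2f}$.
\end{itemize}

Now expand $Q_O$ and $Q_O^\dagger$. Each $\Pi_e$ carries a factor $1/N_c$ and reconnects two color lines. It splits a loop if both lines belong to it, and otherwise merges two loops. The order of the term is unchanged in the first case and lowered by $N_c^{-2}$ in the second. If a term contains a projector between different components, we insert that one first. It merges two loops, and no later insertion can compensate for this. At leading order, only projectors inside a component remain. For the same reason, $Q_O$ changes the normalization of $\rho$ only by a relative $\mathcal O(1/N_c^2)$. Factorization then gives
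\begin{equation}
P(F)=\prod_\gamma P_\gamma+\mathcal O\left(N_c^{-2(|F|-c)-2}\right),\qquad \prod_\gamma P_\gamma=\mathcal O\left(N_c^{-2(|F|-c)}\right),
\label{eq:chaos}
\end{equation}
where $c$ is the number of cycles and $P_\gamma$ is the probability computed with only the particles of the component $\gamma$ present.

If $I$ is empty and $O$ contains all $n^2$ pairs, the nontrivial components are the single edges of $F$. Then, at leading order,
\begin{equation}
P(F)=\prod_{e\in F}P_s^{(e)}(t|\rho_o)\,,
\end{equation}
with each factor given by eq.~(\ref{eq:main}). This is molecular chaos for regeneration, as suggested in \cite{Esc}.

Independence fails when initial singlets connect the final ones. Take $I=\{1\bar1,2\bar2\}$. The probabilities that $1\bar2$ is a singlet and that $2\bar1$ is a singlet are each of order $1/N_c^2$. Their joint probability is a cycle with $f=2$, so it is also of order $1/N_c^2$, rather than $1/N_c^4$. For collinear particles with straight Wilson lines, all three probabilities equal $1/N_c^2$ at $t=0$. Similar color counting is used for multiparticle production at high energies \cite{DMSX}.

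\section{Comparison with other descriptions of regeneration}
\label{sec:comp}

We first compare with \cite{Esc}. The dissociation probability can be written as
\begin{equation}
1-|w(t)|^2=\int d\sigma(\omega)\left|e^{-i\omega t}-w(t)\right|^2.
\end{equation}
Equation (\ref{eq:main}) contains the same integrand with a Boltzmann weight. It reduces to eq.~(\ref{eq:old}) when $e^{-\beta\omega}/\ell^2$ can be replaced by one, that is, when both the binding energy and the spectral width are small compared with $T$. Otherwise the two formulas in general differ at leading order in $1/N_c$. The static limit of the Lindblad equation of \cite{BESV} gives $P_s(t|\rho_o)\simeq(1-e^{-\kappa r^2t})/N_c^2$, with $\kappa$ a transport coefficient. This is the same high-temperature limit, with $\Gamma=\kappa r^2$.

Next, consider a static pair at order $r^2$ in pNRQCD. Away from the singlet energy $E$, one has $d\sigma=J(\omega)d\omega/(\omega-E)^2$, where $J$ is proportional to $r^2$ times the Fourier transform of the chromoelectric correlator. At this order we may set $w=e^{-iEt}$ in the integrand, so that
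\begin{equation}
P_s(t|\rho_o)\simeq\frac{1}{C_o}\int d\omega\,e^{-\beta\omega}J(\omega)\,\frac{4\sin^2[(\omega-E)t/2]}{(\omega-E)^2}\,.
\end{equation}
The probability $P_o(t|\rho_s)$ is the same integral without $e^{-\beta\omega}/C_o$. The two kernels obey a KMS relation, as found in \cite{Binder}, and the golden rule rates are $2\pi J(E)$ and $2\pi J(E)e^{-\beta E}/C_o$. Second-order expressions of this type retain memory effects \cite{NSY}, but apply only while the dissociation probability is small. Equation (\ref{eq:R}) sums all orders in the interaction and in $r$.

Finally, the Markovian equations of \cite{ULE,BLMV} require relaxation to be slow compared with the response of the medium, and a rate equation such as that of \cite{FWR} makes a similar assumption. Equation (\ref{eq:pole}) shows that corrections to this picture can change the sign of the deviation from equilibrium. These approaches, on the other hand, work at $N_c=3$ and can follow heavy quarks that are far from kinetic equilibrium. Our result gives them a non-perturbative benchmark.

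\section{Conclusions}
\label{sec:concl}

We have defined the color transition probabilities of a heavy pair with states that obey Gauss's law, and we have written them as analytic continuations of Euclidean correlators at any $N_c$. In the large $N_c$ limit we have found the following:
\begin{itemize}
\item Regeneration from a thermalized octet is given by eq.~(\ref{eq:R}). It needs no dynamical information beyond the singlet spectral function, both in the static limit and at finite mass.
\item All color histories follow from the same function. They are not Markovian, and a pair that has dissociated can return to the singlet with probability of order one.
\item Several static pairs obey molecular chaos if they are thermalized. Equation (\ref{eq:chaos}) identifies the correlations that initial singlets produce.
\end{itemize}

These results have limits. Large $N_c$ factorization is an input, which we have not proved. We work at fixed lattice spacing, volume and time, in a medium of constant temperature. The closed formula does not cover an arbitrary octet produced in a hard collision. For an initial singlet, we have not computed the correction of order $1/N_c^2$, which dominates once $w(t)$ has decayed. Reconstructing $\sigma$ from lattice data also remains an ill-conditioned problem.

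That reconstruction, however, is the one already carried out to obtain the complex potential \cite{RHS,HotQCD}. When it is done for a gauge invariant Wilson loop and combined with the Polyakov loop correlator, it yields a prediction for regeneration. The size of the corrections to factorization at $N_c=3$ can be measured in Euclidean time through eqs.~(\ref{eq:Fs}) and (\ref{eq:Fo}).

\appendix
\section{From Euclidean to real-time factorization}

Here we prove eqs.~(\ref{eq:rule1}) and (\ref{eq:rule2}) from (A) and (B). We denote the operator norm by $\|X\|$ and the Hilbert-Schmidt norm by $\|X\|_2$, and we define
\begin{equation}
\|X\|_\beta^2=\langle X^\dagger X\rangle=\frac{1}{Z_0}\|Xe^{-\beta H/2}\|_2^2\,.
\end{equation}
Adding a constant $E_0$ to $H$ on $\cH_1$ multiplies $G(z)$ by $e^{-zE_0}$ and affects neither the hypotheses nor the claims. By (A), we can choose an $E_0$ independent of $N_c$ such that $G_{aa}(\beta)\le1$. Since $G_{aa}$ is convex and $G_{aa}(0)=1$, we then have $G_{aa}(\tau)\le1$ for $0\le\tau\le\beta$.

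\subsection{One loop}

We first show that the operator $X=S_a(t)S_b^\dagger(0)-G_{ab}(it)$ on $\cH_0$ satisfies $\|X\|_\beta\to0$. For $0\le\re z\le\beta/2$, define the following operators acting on $\cH_0$:
\begin{equation}
Y(z)=\frac{e^{-zH}S_b^\dagger e^{-(\beta/2-z)H}}{\sqrt{Z_0}}\,,\qquad
\Phi(z)=S_aY(z)-G_{ab}(z)\frac{e^{-\beta H/2}}{\sqrt{Z_0}}\,.
\end{equation}
The matrix elements of $Y(z)$ between energy eigenstates are those of $Y(0)$ times $e^{-z\omega}$. Since $\int(1+e^{-\beta\omega})d\sigma_{bb}$ is finite, $Y$ and $\Phi$ are analytic in the strip and continuous on its closure, in the Hilbert-Schmidt norm.

The function $\Phi$ is obtained from $Y$ by applying $S_a$ and removing the component along the unit vector $e^{-\beta H/2}/\sqrt{Z_0}$. Neither operation increases the norm. Thus, for $0<\eta<\beta/2$,
\begin{align}
\|\Phi(z)\|_2^2&\le G_{bb}(2\re z)\le1\,,\\
\|\Phi(\eta+it)-\Phi(it)\|_2^2&\le\int d\sigma_{bb}\,(1-e^{-\eta\omega})^2=1-2G_{bb}(\eta)+G_{bb}(2\eta)\,.
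\end{align}
For real $z$, $\|\Phi(z)\|_2^2$ is the bracket in eq.~(\ref{eq:eps}), so it is at most $\epsilon^2$. By time translation invariance, $\|\Phi(it)\|_2=\|X\|_\beta$.

We may suppose that $0<\epsilon<1$. On each of the two half-strips $0<x<\beta/2$, $\pm y>0$, the function
\begin{equation}
\theta(x,y)=\sin(2\pi x/\beta)\,e^{-2\pi|y|/\beta}
\end{equation}
is harmonic. The logarithm of the norm of an analytic function is subharmonic. Hence $\ln\|\Phi(x+iy)\|_2-\theta(x,y)\ln\epsilon$ is subharmonic and bounded above. It is non-positive on the vertical sides, where $\theta=0$, and on the base, where $\theta\le1$. By the Phragm\'en-Lindel\"of principle, it is non-positive in the whole half-strip. We obtain the following bound, valid at finite $N_c$:
\begin{equation}
\|X\|_\beta\le\epsilon^{\theta(\eta,t)}+\left[1-2G_{bb}(\eta)+G_{bb}(2\eta)\right]^{1/2}.
\label{eq:bound}
\end{equation}
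Taking first $N_c\to\infty$ and then $\eta\to0$, (B) and (A) give $\|X\|_\beta\to0$. The same holds for any time translate of $X$.

\subsection{Products}

We call an operator $X$ negligible if $\|X\|$ is bounded uniformly in $N_c$ and $\|X\|_\beta\to0$. The operators of the previous subsection are negligible, since their norm is at most $2$. We now show that, if $X$ is negligible, so is $XV$ for $V=S_a(t)$ or $V=S_a^\dagger(t)$.

We use the standard Gaussian smoothing in time \cite{BR}. Let $\gamma_\delta$ be the normalized Gaussian of variance $\delta^2$, with $0<\delta<\beta/2$, and let $V_\delta=\int ds\,\gamma_\delta(s)V(s)$. Comparing matrix elements between energy eigenstates, we find
\begin{equation}
e^{\beta H/2}V_\delta e^{-\beta H/2}=\int ds\,\gamma_\delta(s+i\beta/2)V(s)\,.
\end{equation}
Since $\|V\|=1$, this operator has norm at most $e^{\beta^2/(8\delta^2)}$. Therefore
\begin{equation}
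\|XV\|_\beta\le e^{\beta^2/(8\delta^2)}\|X\|_\beta+\|X\|\,\|V-V_\delta\|_\beta\,.
\label{eq:XV}
\end{equation}
The last norm is given by
\begin{equation}
\|V-V_\delta\|_\beta^2=\int d\mu(\omega)\left(1-e^{-\delta^2\omega^2/2}\right)^2,
\end{equation}
where $\mu=\sigma_{aa}$ for $V=S_a^\dagger(t)$ and $\mu=e^{-\beta\omega}\sigma_{aa}$ for $V=S_a(t)$.

For real $x$, we have
\begin{equation}
\left(1-e^{-x^2/2}\right)^2\le2\left(1-e^{-|x|}\right)^2\le2\left(1-e^{-x}\right)^2.
\end{equation}
The first inequality follows from $x^2/2\le|x|$ if $|x|\le2$, and from $2(1-e^{-2})^2>1$ otherwise. We apply it with $x=\delta\omega$ in the first case and $x=-\delta\omega$ in the second:
\begin{equation}
\|V-V_\delta\|_\beta^2\le2\times
\begin{cases}
1-2G_{aa}(\delta)+G_{aa}(2\delta)\,,&V=S_a^\dagger(t)\,,\\
G_{aa}(\beta)-2G_{aa}(\beta-\delta)+G_{aa}(\beta-2\delta)\,,&V=S_a(t)\,.
\end{cases}
\end{equation}
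By (A), the right-hand side of eq.~(\ref{eq:XV}) vanishes if we take $N_c\to\infty$ and then $\delta\to0$. So $XV$ is negligible. By iteration, so is $XB'$ for any fixed product $B'$ of singlet operators.

\subsection{The contraction rule}

In either eq.~(\ref{eq:rule1}) or eq.~(\ref{eq:rule2}), write the leftmost factor of $B$ as $G_{a_1b_1}(it_1-it_1')+X$, with $X$ negligible. The term containing $X$ has the form $\langle A'XB'\rangle$. Here $B'$ is a product of singlet operators, and $A'$ is either the identity on $\cH_0$ or $S_b^\dagger(t')$. The Cauchy-Schwarz inequality gives
\begin{equation}
|\langle A'XB'\rangle|\le\langle A'A'^\dagger\rangle^{1/2}\,\|XB'\|_\beta\,.
\end{equation}
The factor $\langle A'A'^\dagger\rangle$ equals $1$ or $G_{bb}(\beta)\le1$. In particular, the large number $C$ does not appear. The term containing $X$ is therefore $o(1)$. We repeat this for the other factors of $B$. What remains is $\bar B$ times either $1$ or $\langle S_b^\dagger(t')S_a(t)\rangle$, and the latter is given by eq.~(\ref{eq:KMS}). This completes the proof.

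\end{document}
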